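\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Flipping Bichromatic Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in general position in the plane, each colored red or blue. A \emph{$BR$-tree} is a non-crossing straight-line spanning tree of $P$ whose edges all join a red point to a blue point. A \emph{flip} replaces one edge of a $BR$-tree so that another $BR$-tree results. We prove that any two $BR$-trees of $P$ are joined by $O(n^4)$ flips, and that $\Omega(n^2)$ flips are sometimes needed. If the two trees have the same degree at every red point, these degrees can be kept throughout. The proof shows that the simplex method for the planar transportation problem can be run without ever creating a crossing. As a consequence, a non-crossing bichromatic perfect matching has minimum length as soon as no matching compatible with it is shorter. This strengthens the theorem of Aloupis, Barba, Langerman and Souvaine that the compatible bichromatic matching graph is connected.
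\end{abstract}

\section{Introduction}

A geometric graph has points of the plane as vertices and straight segments as edges. It is \emph{plane} if no two edges cross, and two plane graphs on the same points are \emph{compatible} if their union is plane. A reconfiguration problem asks whether any two plane graphs of a given kind can be transformed into one another by simple steps. The two steps studied most are the passage to a compatible graph and the \emph{flip}, which exchanges a single edge.

For uncolored points the basic cases are well understood. Flips connect the triangulations of a point set~\cite{Lawson}, and quadratically many are sometimes needed~\cite{HNU}. Avis and Fukuda~\cite{AF} showed that flips also connect the plane spanning trees, and the exact distances remain under active study~\cite{BDKUV}. Aichholzer, Aurenhammer and Hurtado~\cite{AAH} proved a \emph{fixed tree theorem}: a plane spanning tree is a minimum spanning tree unless some compatible tree is shorter. Plane perfect matchings are connected by compatible steps~\cite{HHNR}, and logarithmically many steps suffice~\cite{Compatible}. Less is known when degrees are constrained. For plane spanning paths, flip connectivity~\cite{AIM} has been established only on special point sets; see~\cite{AGF}.

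Now let $P=R\cup B$ consist of $m\ge1$ red and $k\ge1$ blue points, no three on a line, and put $n=m+k$. A segment is \emph{bichromatic} if its endpoints have different colors. A \emph{$BR$-matching} is a plane perfect matching with bichromatic edges, and a \emph{$BR$-tree} is a plane spanning tree with bichromatic edges. Aloupis, Barba, Langerman and Souvaine~\cite{ABLS} proved that compatible steps connect all $BR$-matchings of $P$. Aichholzer et al.~\cite{Linear} later showed that a linear number of steps suffices, which is asymptotically tight. Hurtado, Kano, Rappaport and T\'oth~\cite{HKRT} proved that every $BR$-matching is contained in a $BR$-tree.

We know of no earlier connectivity theorem for the $BR$-trees of an arbitrary point set, and neither of the usual approaches applies to them. A $BR$-tree may be compatible with no other $BR$-tree, so compatible steps are not enough. A shortest $BR$-tree is NP-hard to find~\cite{Borgelt}, so it is a poor candidate for a canonical form.

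We prove three results. First, any two $BR$-trees of $P$ are joined by at most $mn^3$ flips (Theorem~\ref{thm:flips}). Second, the same bound holds within the class of $BR$-trees with prescribed degrees at the red points (Theorem~\ref{thm:degrees}). Third, every $BR$-matching can be transformed into a shortest one by compatible steps that each reduce the length (Theorem~\ref{thm:matchings}). The third result is the analogue of the fixed tree theorem for $BR$-matchings, and it implies the theorem of~\cite{ABLS}.

Our canonical forms are the optimal bases of the transportation problem from $R$ to $B$, which never have crossings. The main step is to show that every other $BR$-tree admits an improving simplex pivot whose entering edge crosses nothing (Lemma~\ref{lem:key}). The linear programming around this lemma is classical. In particular, we use Balinski's pivoting rule~\cite{Balinski}, and the fact that trees with prescribed degrees on one side are the vertices of a transportation polytope~\cite{BalinskiRispoli}. Replacing a convex corner by a shortest path is also a familiar device~\cite{Twangs,Linear}. The new ingredient is to make these replacements fractionally and at all corners at once.

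\section{Optimal trees}\label{sec:optimal}

A \emph{cut} is a partition of $P$ into two nonempty sets by a line that misses $P$. Give every cut a positive weight, and let $d(p,q)$ be the total weight of the cuts that separate $p$ from $q$. We call $d$ a \emph{length function}. Two choices will be used.
\begin{itemize}
\item By Crofton's formula, Euclidean distance is a length function. The weight of a cut is proportional to the measure of the open set of lines that induce it.
\item Giving every cut weight $1$ yields the \emph{integer length}. There are $\binom n2$ cuts~\cite{Harding}, so integer lengths are at most $\binom n2$.
\end{itemize}

Given a function $\varphi:P\to\mathbb R$, the \emph{excess} of an ordered pair $(p,q)$ is
\[
\nu(p,q)=\varphi(p)-\varphi(q)-d(p,q).
\]
We always write a bichromatic segment as $rb$, with the red endpoint first. It is \emph{tight} if $\nu(r,b)=0$ and \emph{violated} if $\nu(r,b)>0$.

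In this section, a \emph{tree} is a spanning tree of $P$ with bichromatic edges, which may cross. For every tree $T$ there is a function $\varphi_T$, unique up to an additive constant, that makes all edges of $T$ tight. We call it the \emph{potential} of $T$ and write $\nu_T$ for the corresponding excess. The tree is \emph{optimal} if its potential violates no bichromatic segment.

\begin{lemma}\label{lem:plane}
If $\varphi$ violates no bichromatic segment, then no two tight segments cross. In particular, every optimal tree is a $BR$-tree.
\end{lemma}
\begin{proof}
Suppose that tight segments $rb$ and $r'b'$ cross. They are the diagonals of a convex quadrilateral in which $rb'$ and $r'b$ are opposite sides. A cut that splits off one corner separates the ends of one diagonal and of one of these two sides. A cut that splits the corners two and two separates the ends of both diagonals, and some such cut separates the ends of neither $rb'$ nor $r'b$. Hence
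\[
d(r,b')+d(r',b)<d(r,b)+d(r',b').
\]
This gives $\nu(r,b')+\nu(r',b)>\nu(r,b)+\nu(r',b')=0$, a contradiction.
\end{proof}

All our results rest on the next lemma, which holds for every length function. It is proved in Section~\ref{sec:arcs}.

\begin{lemma}\label{lem:key}
If a $BR$-tree $T$ is not optimal, then some bichromatic segment violated by $\varphi_T$ crosses no edge of $T$.
\end{lemma}

To use it we need a measure of progress. The \emph{red side} of an edge $e$ of a tree $T$ is the component of $T-e$ that contains the red endpoint of $e$. Let $w_T(e)$ be the number of red points on the red side, so that $1\le w_T(e)\le m$. The \emph{cost} of $T$ is
\[
c(T)=\sum_{e\in T}w_T(e)\,d(e).
\]

\begin{lemma}\label{lem:cost}
The numbers $w_T(e)$ sum to $m$ at every blue point and to $m(\deg_T r-1)+1$ at every red point $r$. If two trees $T$ and $T'$ have the same red degrees, then
\begin{equation}\label{eq:cost}
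c(T')=c(T)-\sum_{e\in T'}w_{T'}(e)\,\nu_T(e).
\end{equation}
This identity remains valid if the lengths $d(e)$ are replaced by arbitrary real numbers.
\end{lemma}
\begin{proof}
The red sides of the edges at a blue point partition $R$, which gives the first sum. For the edges at a red point $r$, the sides not containing $r$ partition $R\setminus\{r\}$. Thus $\sum_{e\ni r}(m-w_T(e))=m-1$, which gives the second sum. It follows that $w_T$ and $w_{T'}$ have the same sum at every point, and therefore
\[
c(T)=\sum_{rb\in T}w_T(rb)\bigl(\varphi_T(r)-\varphi_T(b)\bigr)
=\sum_{rb\in T'}w_{T'}(rb)\bigl(\varphi_T(r)-\varphi_T(b)\bigr).
\]
Substituting $\varphi_T(r)-\varphi_T(b)=d(rb)+\nu_T(rb)$ in the last sum gives~\eqref{eq:cost}.
\end{proof}

To \emph{rotate} a segment $rb\notin T$ into $T$, we add it and delete the other edge at $r$ on the resulting cycle. The new tree $T'$ has the same red degrees as $T$. By~\eqref{eq:cost},
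\begin{equation}\label{eq:rotate}
c(T')=c(T)-w_{T'}(rb)\,\nu_T(rb).
\end{equation}
A \emph{rotation} is a flip of this form between two $BR$-trees. Until we turn to matchings at the end of this section, $d$ is the integer length.

\begin{lemma}\label{lem:primal}
Every $BR$-tree can be transformed into an optimal tree by at most $m(n-1)\binom n2$ rotations.
\end{lemma}
\begin{proof}
While the current $BR$-tree is not optimal, rotate in the segment given by Lemma~\ref{lem:key}. The result is again a $BR$-tree. All excesses are integers, so by~\eqref{eq:rotate} the cost drops by at least $1$. The cost is nonnegative and starts at no more than $m(n-1)\binom n2$.
\end{proof}

\begin{lemma}\label{lem:ties}
Any two optimal trees $T$ and $T'$ with the same red degrees are joined by at most $m(n-1)$ rotations.
\end{lemma}
\begin{proof}
Since $T$ is optimal, \eqref{eq:cost} gives $c(T')\ge c(T)$. By symmetry the two costs are equal, and then \eqref{eq:cost} shows that every edge of $T'$ is tight for $\varphi_T$. By Lemma~\ref{lem:plane}, the graph $T\cup T'$ is plane.

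Now redefine $d(e)$ to be $0$ for $e\in T'$ and $1$ for all other segments, and recompute costs and potentials accordingly. Any tree $S\ne T'$ has $c(S)>0=c(T')$. If $S$ has the red degrees of $T'$, then by~\eqref{eq:cost} some edge of $T'$ is violated by $\varphi_S$. Rotating this edge into $S$ lowers the cost by at least $1$. Starting from $T$, we reach $T'$ in at most $m(n-1)$ steps, and all intermediate trees lie in $T\cup T'$.
\end{proof}

Applying Lemma~\ref{lem:primal} to both trees and then Lemma~\ref{lem:ties} gives our first theorem.

\begin{theorem}\label{thm:degrees}
Any two $BR$-trees of $P$ with the same red degrees are joined by at most $mn^3$ rotations. Every tree in the sequence has these red degrees.
\end{theorem}

To change the degrees we use Balinski's rule~\cite{Balinski}, whose short analysis we include.

\begin{lemma}\label{lem:dual}
Fix a red point $r_0$. Every optimal tree can be transformed, by at most $(m-1)(k-1)$ flips, into an optimal tree in which $r_0$ is adjacent to all blue points.
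\end{lemma}
\begin{proof}
Root the tree at $r_0$. If some blue point is not adjacent to $r_0$, then some red point $r\ne r_0$ has a child. Let $A$ consist of $r$ and its descendants. Lower the potential uniformly on $A$, as far as is possible without violating a bichromatic segment. The only excesses that grow are those of segments $r'b'$ with $r'\notin A$ and $b'\in A$. Such segments exist, so one of them is tight when we stop. Exchange the edge from $r$ to its parent for this segment $r'b'$.

All edges of the new tree are tight and no segment is violated. The new tree is therefore optimal, and by Lemma~\ref{lem:plane} the exchange is a flip.

If $r'\ne r_0$, then $r'$ has a child and we repeat the step with $r'$ in place of $r$. The subtree of $r'$ contains $A\cup\{r'\}$, so it has more red points than $A$. Thus we reach $r'=r_0$ within $m-1$ flips, and the degree of $r_0$ increases. No edge at $r_0$ is ever deleted, so $k-1$ such rounds suffice.
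\end{proof}

\begin{theorem}\label{thm:flips}
Let $P$ be a set of $n$ red and blue points in general position, $m$ of them red. Any two $BR$-trees of $P$ are joined by at most $mn^3$ flips.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:primal} and~\ref{lem:dual} to both trees. In the two resulting optimal trees, $r_0$ has degree $k$ and every other red point has degree $1$. Lemma~\ref{lem:ties} joins them. The number of flips is at most
\[
mn(n-1)^2+2(m-1)(k-1)+m(n-1)\le mn^3.\qedhere
\]
\end{proof}

The \emph{bichromatic flip graph} of $P$ has the $BR$-trees of $P$ as nodes, two being adjacent if they differ by a flip.

\begin{corollary}
The bichromatic flip graph of every red and blue point set in general position is connected.
\end{corollary}

The standard correspondence between non-crossing trees and lattice paths gives a quadratic lower bound on its diameter.

\begin{lemma}\label{lem:lower}
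For all $m,k\ge1$, some set of $m$ red and $k$ blue points has two $BR$-trees at flip distance at least $(m-1)(k-1)$.
\end{lemma}
\begin{proof}
Place $r_1,\dots,r_m,b_k,\dots,b_1$ in this order on a circle. The segments $r_ib_j$ and $r_{i'}b_{j'}$ cross exactly when $(i-i')(j-j')<0$. A plane bichromatic graph is thus a chain in the grid $\{1,\dots,m\}\times\{1,\dots,k\}$. A $BR$-tree has $m+k-1$ edges, so it is a monotone lattice path from $(1,1)$ to $(m,k)$. Two such paths that differ in one point differ by one unit square. The paths through $(1,k)$ and through $(m,1)$ enclose $(m-1)(k-1)$ squares.
\end{proof}

In this example no bichromatic segment can be added to any $BR$-tree without a crossing. Theorem~\ref{thm:flips} therefore needs flips in which the new edge crosses the deleted one.

We finish the section with the consequence for matchings.

\begin{theorem}\label{thm:matchings}
Let $|R|=|B|$ and let $M$ be a $BR$-matching. There is a sequence of $BR$-matchings $M=M_0,\dots,M_h$ of strictly decreasing Euclidean length, in which consecutive matchings are compatible and $M_h$ is a shortest bichromatic perfect matching. Moreover, any two shortest bichromatic perfect matchings are compatible.
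\end{theorem}
\begin{proof}
Let $d$ be Euclidean distance. By~\cite{HKRT}, $M$ is contained in a $BR$-tree $T$. Let $\sigma(v)$ be the sum of $w_T$ at the point $v$, as computed in Lemma~\ref{lem:cost}. The total of $\sigma$ over each color is $m^2$.

On any tree $S$, there is a unique function $g_S$ on the edges with sum $1$ at every point. There is also a unique function $h_S$ with sum $\sigma(v)$ at every point $v$. In both cases, the value on an edge $e$ is the prescribed total over the red points on the red side of $e$, minus the total over the blue points on that side. Hence $g_S$ and $h_S$ are integral, and $|h_S|\le m^2$.

Moreover $h_S(e)\neq0$. Indeed, $h_S(e)\equiv w_S(e)\pmod m$, which settles the case $w_S(e)<m$. If $w_S(e)=m$, the other side of $e$ is a single blue point and $h_S(e)=m$.

Put $f_S=g_S+h_S/(2m^2)$. Then $f_S$ vanishes on no edge of $S$. If $f_S$ is positive on all edges, then $g_S\ge0$, so $g_S$ is the indicator function of a perfect matching $M_S\subseteq S$. This holds for $S=T$, where $M_T=M$ and $h_T=w_T$.

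Suppose that $S$ is a $BR$-tree with $f_S>0$ that is not optimal. Take $rb$ from Lemma~\ref{lem:key}. On the cycle of $S+rb$, raise $f_S$ on $rb$ (from zero) and on every second edge, and lower it equally on the others, until some edge reaches zero. Deleting that edge gives a $BR$-tree $S'$ with $f_{S'}\ge0$, and hence $f_{S'}>0$.

The alternating sum of the lengths around the cycle is $-\nu_S(rb)<0$. Thus $\sum_e f_S(e)d(e)$ strictly decreases, and repeating the step leads to an optimal tree. In each step, $g_{S'}-g_S$ is a multiple of the same alternating cycle, with coefficient $g_{S'}(rb)\in\{0,1\}$. So either $M_{S'}=M_S$, or $M_{S'}$ is shorter by $\nu_S(rb)$. Both matchings lie in the plane graph $S+rb$.

Finally, let $\varphi$ be the potential of the last tree. Every bichromatic perfect matching has length at least $\sum_{r\in R}\varphi(r)-\sum_{b\in B}\varphi(b)$, with equality exactly when all its edges are tight. Hence the last matching is shortest. All shortest matchings are tight for $\varphi$, so by Lemma~\ref{lem:plane} they are pairwise compatible.
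\end{proof}

\section{Shortest paths and basic tools}\label{sec:tools}

This section collects two geometric facts needed for Lemma~\ref{lem:key}. From now on $d$ is an arbitrary length function. The length $d(\gamma)$ of a polygonal path $\gamma$ with vertices in $P$ is the sum of the lengths of its steps. Equivalently, choose a line for each cut, and add up the numbers of times these lines cross $\gamma$, multiplied by the weights of the cuts.

\subsection{Uncrossing a steep pair}

Fix a $BR$-tree $T$ with potential $\varphi$ and excess $\nu$. An ordered pair $(p,q)$ of points, of any colors, is \emph{steep} if $\nu(p,q)>0$. An \emph{arc} is a steep pair whose segment crosses no edge of $T$. For a path $\gamma$ from $p$ to $q$, let $\nu(\gamma)$ be the sum of the excesses of its steps, so that
\[
\nu(\gamma)=\varphi(p)-\varphi(q)-d(\gamma).
\]

\begin{lemma}\label{lem:arc}
If there is a steep pair, then there is an arc.
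\end{lemma}
\begin{proof}
Choose a steep pair $(p,q)$ whose segment crosses the fewest edges of $T$. Suppose that it crosses an edge $rb$ at a point $x$. Take the convex hull of the points of $P$ in the closed triangle $pxb$, and let $\gamma_1$ be the part of its boundary from $p$ to $b$ that faces $x$. If the triangle contains no other point, $\gamma_1$ is the segment $pb$. Define a path $\gamma_2$ from $r$ to $q$ in the same way in the triangle $rxq$.

An edge of $T$ that crosses a step of $\gamma_1$ enters the region between $\gamma_1$ and $x$. It cannot end inside this region, it cannot return to the convex chain $\gamma_1$, and it cannot cross $rb$. It must therefore cross the open segment $px$. Thus every step of $\gamma_1$ crosses fewer edges of $T$ than $pq$ does. The same holds for $\gamma_2$.

Consider a line that misses $P\cup\{x\}$. It crosses $\gamma_1$ at most twice. If it does so once, it separates $p$ from $b$. If it does so twice, it separates a point of the triangle from both $p$ and $b$, and hence it separates $x$ from both. In all cases, it crosses $\gamma_1$ no more often than it crosses the path $pxb$. Likewise it crosses $\gamma_2$ no more often than $rxq$. Summing over the cuts gives $d(\gamma_1)+d(\gamma_2)\le d(p,q)+d(r,b)$, and so
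\[
\nu(\gamma_1)+\nu(\gamma_2)\ge\nu(p,q)+\nu(r,b)>0.
\]
Some step of $\gamma_1$ or $\gamma_2$ is therefore steep, contrary to the choice of $(p,q)$.
\end{proof}

\subsection{Shortcutting convex corners}

Let $H$ be a connected plane graph on $P$ that contains all edges of the convex hull. A \emph{corner} of $H$ is an angle between consecutive edges at a vertex. It is \emph{convex} if it is smaller than $\pi$, and \emph{reflex} otherwise. By general position no corner equals $\pi$, so every vertex has at most one reflex corner.

The bounded faces of $H$ are simply connected. We regard each as a simple polygon, by distinguishing the two sides of an edge and the different corners at a vertex. In such a polygon, the Euclidean shortest path between two points is unique, is polygonal, and bends only at reflex corners~\cite{LP}. By uniqueness, it meets any chord, and any other shortest path, in a connected set.

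Suppose that some convex corners of $H$ are \emph{marked}. A \emph{run} is a part of the boundary of a bounded face that joins two distinct unmarked corners and has at least one inner corner, all its inner corners being marked. The \emph{shortcut} of a run is the Euclidean shortest path in that face between the two ends of the run.

\begin{lemma}\label{lem:shortcut}
The following properties hold.
\begin{itemize}
\item[(a)] If $\gamma$ is the shortcut of a run $W$, then $d(\gamma)<d(W)$.
\item[(b)] No two shortcuts cross.
\item[(c)] Over all shortcuts, each point of $P$ occurs at most once as an inner vertex.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A line $\ell$ that misses $P$ meets the face in disjoint chords, and $\gamma$ meets each of them at most once. A chord met by $\gamma$ separates the ends of $\gamma$, so $W$ passes through an endpoint of that chord. Hence $\ell$ crosses $W$ at least as often as it crosses $\gamma$.

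Now choose $\ell$ to cut off a marked corner of $W$ close to its apex. One chord then has both endpoints on $W$ and does not separate the ends of $W$. This line crosses $W$ strictly more often than $\gamma$, and its cut has positive weight.

(b) Shortcuts in different faces cannot cross, so consider one face. The shortcut $\gamma$ of a run $W$ divides it into two closed sides: the side $Q_W$ containing $W$, and the side $Q'_W$ containing the rest of the boundary. Any other run $W'$ of this face lies in $Q'_W$. So does its shortcut, which would otherwise leave $\gamma$ and return to it. Thus the two shortcuts do not cross, and $Q_W$ and $Q_{W'}$ have disjoint interiors.

(c) An inner vertex $v$ of $\gamma$ is at a reflex corner, which is not an inner corner of $W$. The path is taut around the boundary at that corner, so $Q_W$ occupies an angle greater than $\pi$ at $v$. The point $v$ has only one reflex corner, and $\gamma$ visits a corner at most once. Since the regions $Q_W$ have disjoint interiors, no other shortcut can bend at $v$.
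\end{proof}

\section{Weighted arcs}\label{sec:arcs}

We now prove Lemma~\ref{lem:key}. Lemma~\ref{lem:arc} provides an arc, but the colors of its endpoints may be wrong. If the arc enters a red point, we can continue along an edge of $T$ and shortcut the resulting corner. This increases the total excess. However, the excess is then spread over several new arcs, which may again have the wrong colors, and the process can cycle. We avoid following it by placing fractional weights on the arcs and shortcutting all corners together. The point is that each vertex passes on at least as much weight as it receives.

\medskip
\noindent\textsc{Lemma}~\ref{lem:key}. \emph{If a $BR$-tree $T$ is not optimal, then some bichromatic segment violated by $\varphi_T$ crosses no edge of $T$.}

\begin{proof}
Since $T$ is not optimal, there is a steep pair. By Lemma~\ref{lem:arc} there is an arc. Assume for a contradiction that no arc goes from a red point to a blue point. Then every arc enters a red point or leaves a blue point.

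\emph{An extremal weighting.} Assign nonnegative weights $x(a)$ to the arcs. The \emph{load} of a red point is the total weight of the arcs entering it. The \emph{load} of a blue point is the total weight of the arcs leaving it. The weighting is \emph{admissible} if every load is at most $1$ and no two arcs of positive weight cross. Its \emph{value} is $\sum_a x(a)\nu(a)$.

Every arc contributes to some load, so admissible weights are at most $1$. The admissible weightings thus form a finite union of polytopes, and one of them, $x$, has maximum value. This value is positive, because weight $1$ on a single arc is admissible. In particular, some point has positive load.

\emph{Marking corners.} Let $H$ consist of the arcs of positive weight and the edges of $T$, the latter directed from red to blue. It is a connected plane graph. Every edge of $H$ has nonnegative excess, so $\varphi$ strictly decreases along it. Hence no segment has two directions, and $H$ has no directed cycle.

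A red point of positive load has an incoming arc and an outgoing edge of $T$. A blue point of positive load has an outgoing arc and an incoming edge of $T$. Going once around such a point, the direction of the edges changes at least twice. So the point has at least two corners bounded by one incoming and one outgoing edge, and at least one of these is convex. Mark one such convex corner at every point of positive load.

Add the missing convex hull edges to $H$, without directions. They split no convex corner. Two marked corners that are consecutive on a face boundary share an edge, which is outgoing at one and incoming at the other. Thus a maximal sequence of consecutive marked corners, together with the edges bounding them, is a directed walk. It cannot close up, since there is no directed cycle, so it is a run. Every marked corner is an inner corner of exactly one run, and every edge lies on at most two runs. Direct each shortcut like its run.

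\emph{A better weighting.} Choose $\varepsilon\in(0,1]$ smaller than half of every positive weight. For each run $W$ with shortcut $\gamma$, subtract $\varepsilon$ from every arc of $W$, and add $\varepsilon$ to every steep step of $\gamma$. The steps of $\gamma$ cross no edge of $H$, so the steep ones are arcs. The new weights are nonnegative. By Lemma~\ref{lem:shortcut}(b), no two arcs of positive weight cross.

The edges of $T$ on $W$ have excess zero, and the steps of $\gamma$ that we ignored have excess at most zero. Hence the run $W$ changes the value by at least
\[
\varepsilon\bigl(\nu(\gamma)-\nu(W)\bigr)=\varepsilon\bigl(d(W)-d(\gamma)\bigr),
\]
which is positive by Lemma~\ref{lem:shortcut}(a). There is at least one run, so the value strictly increases.

It remains to check the loads. Let $v$ be a red point. Edges of $T$ do not enter $v$, so every step of a run that enters $v$ is an arc and loses weight $\varepsilon$. Every step of a shortcut that enters $v$ gains at most $\varepsilon$. A run ends at $v$ exactly when its shortcut does. The load of $v$ therefore changes by at most $\varepsilon(\alpha-\beta)$, where $\alpha$ and $\beta$ count the occurrences of $v$ as an inner vertex of shortcuts and of runs, respectively. The same bound holds at a blue point, by considering the steps that leave it.

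By Lemma~\ref{lem:shortcut}(c), $\alpha\le1$. If $v$ had positive load, then it has a marked corner, so $\beta=1$ and its load does not increase. Otherwise its new load is at most $\varepsilon\le1$. The new weighting is therefore admissible and has larger value than $x$, a contradiction.
\end{proof}

\section{Remarks}

Lemma~\ref{lem:key} says that a non-crossing basis of the transportation problem is optimal as soon as it passes the optimality test against the segments that do not cross it. This holds whatever the supplies and demands are. Theorems~\ref{thm:degrees} and~\ref{thm:matchings} come from two choices of supplies, and Theorem~\ref{thm:flips} from moving between such choices. The flip sequences of Theorems~\ref{thm:degrees} and~\ref{thm:flips} can be computed in polynomial time, since each step only requires testing the $mk$ bichromatic segments. For matchings, the new content is that the length decreases at every step. We do not improve the linear bound of~\cite{Linear} on the number of steps.

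Two limitations should be stated. First, our bounds on the diameter of the bichromatic flip graph are not tight, and we do not know whether $O(n^2)$ flips always suffice. Second, Theorem~\ref{thm:degrees} controls the degrees of one color class only. It does not settle the problem of Akl, Islam and Meijer~\cite{AIM} on plane spanning paths, where every degree is constrained.

\end{document}
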